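\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark*}{Remark}
\newtheorem*{problem*}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Computable embeddings for pairs of ordinals and their reverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the class $\{\alpha,\alpha^\star\}$, formed by an ordinal and its reverse, is computably embeddable in $\{\beta,\beta^\star\}$. Bazhenov, Ganchev and Vatev proved that for $\alpha=\omega\cdot k$ and $\beta=\omega\cdot t$ this happens iff $k$ divides $t$. We extend the divisibility criterion to every countable limit ordinal $\alpha$ and all limit $\beta$ below an explicit power of $\omega$, whose exponent is optimal. For $\alpha=\omega\cdot k$ and for $\alpha=\omega^m$ we determine all possible $\beta$. In particular, $\{\omega\cdot k,\omega^\star\cdot k\}$ is computably embeddable in $\{\omega^2,(\omega^2)^\star\}$ for every $k\geq1$, contrary to a published claim.
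\end{abstract}

\maketitle

\section{Introduction}

A reduction between two classes of countable structures shows that one classification problem is no harder than another. The Borel embeddings of Friedman and Stanley~\cite{FS89} have two standard effective versions~\cite{CCKM04,KMV07}. A \emph{Turing computable embedding} is given by a Turing operator, and a \emph{computable embedding} by an enumeration operator. The second notion is finer, because an enumeration operator can react to the presence of an element in its input but never to its absence.

The difference is already visible for classes with two isomorphism types. For infinite ordinals $\alpha$ and $\beta$, let us write
\[
\alpha\preceq\beta\quad\text{for}\quad\{\alpha,\alpha^\star\}\leq_c\{\beta,\beta^\star\}.
\]
Bazhenov, Ganchev and Vatev~\cite{BGV21} showed that the pairs $\{\omega\cdot k,\omega^\star\cdot k\}$ are all equivalent under Turing computable embeddings, while $\omega\cdot k\preceq\omega\cdot t$ holds iff $k$ divides $t$.

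In this paper we study $\preceq$ on arbitrary countable ordinals. Finite tails make no difference (Proposition~\ref{prop:tails}), so let $\alpha$ and $\beta$ be limit ordinals. We prove the following.
\begin{itemize}
\item[(a)] Let $\gamma$ be the leading exponent of $\alpha$. Put $e(\alpha)=2\gamma-1$ if $2\leq\gamma<\omega$ and $\alpha<\omega^\gamma+\omega^2$, and $e(\alpha)=\gamma+\gamma$ otherwise. For $\beta<\omega^{e(\alpha)}$, we have $\alpha\preceq\beta$ iff $\beta=\alpha\cdot q$ for some finite $q$. The exponent $e(\alpha)$ is optimal for every $\alpha$. The theorem of~\cite{BGV21} is the case $\gamma=1$.
\item[(b)] We have $\omega\cdot k\preceq\beta$ iff either $\beta=\omega\cdot t$ with $k\mid t$, or $\beta$ is computable and $\beta\geq\omega^2$.
\item[(c)] For $2\leq m<\omega$, we have $\omega^m\preceq\beta$ iff $\beta$ is computable and all exponents in its Cantor normal form belong to an explicit class $E_m$. For example, for computable $\delta$ we have $\omega^3\preceq\omega^\delta$ iff $\delta\geq3$, $\delta\neq4$, and $\delta$ is not the successor of a limit ordinal.
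\item[(d)] If $\alpha<\omega^\omega$, then $\alpha\preceq\omega^n\cdot t$ for all sufficiently large finite $n$ and all finite $t\geq1$.
\end{itemize}
Statement (b) refutes the main negative result of~\cite{BV20}; see Section~\ref{subsect:background}.

The paper is organized as follows. Section~\ref{sect:prelim} fixes the notation. In Section~\ref{sect:blocks} we prove a decomposition theorem, on which all our negative results rest. Section~\ref{sect:omega-k} proves (b), and Section~\ref{sect:general} proves (a). In Section~\ref{sect:powers} we construct the embeddings for (c) and (d), and in Section~\ref{sect:omega-m} we finish the proof of (c).

\section{Preliminaries}\label{sect:prelim}

All ordinals are countable, and all linear orders have domains contained in $\N$. We refer to the elements of these domains as \emph{names}, and we compare names as numbers by $\leq_\N$. Finite sequences are identified with their codes. We write $X\subseteq Y$ if $X$ is a suborder of $Y$. In inequalities, a well-order stands for its type. ``Almost all'' means ``all but finitely many''.

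The \emph{exponents} of a non-zero ordinal $\xi$ are those in its Cantor normal form, and the largest one is its \emph{rank} $\rk\xi$. A reversed well-order has the rank of its reverse. The empty order satisfies every upper bound on rank. An \emph{$\omega$-segment} of a well-order is an interval $[\omega\cdot\xi,\omega\cdot\xi+\omega)$. Summing over each $\omega$-segment first, one obtains two facts about a sum of $\omega^m$ ordinals, where $1\leq m<\omega$.
\begin{itemize}
\item[(F1)] If all terms have rank at most $\rho$, the sum is at most $\omega^{\rho+m}$. Equality holds if almost all terms have rank $\rho$.
\item[(F2)] If $\lambda$ is a limit ordinal and all terms are below $\omega^\lambda$, the sum is at most $\omega^{\lambda+m-1}$. Equality holds if the ranks are cofinal in $\lambda$ on each $\omega$-segment.
\end{itemize}

\begin{definition}[\cite{CCKM04,KMV07}]
We write $\mathcal K_0\leq_c\mathcal K_1$ if some enumeration operator $\Gamma$ maps the atomic diagram of each member of $\mathcal K_0$ to the atomic diagram of a member of $\mathcal K_1$, in such a way that $\mathcal A\cong\mathcal B$ iff $\Gamma(\mathcal A)\cong\Gamma(\mathcal B)$.
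\end{definition}

Classes are closed under isomorphism, and $\leq_c$ is transitive. If $\Gamma$ witnesses $\alpha\preceq\beta$, we may reverse its output, so we assume that it sends copies of $\alpha$ to copies of $\beta$. If $\alpha$ is computable, then so is $\beta$.

\begin{proposition}\label{prop:tails}
If $\lambda$ is a limit ordinal and $n<\omega$, then $\lambda\preceq\lambda+n\preceq\lambda$.
\end{proposition}
\begin{proof}
For the first embedding, add $n$ points at each end of the input. For the second, keep the points that have at least $n$ points on each side.
\end{proof}

\begin{proposition}\label{prop:merge}
Let $\tau$ be zero or a limit ordinal. Countably many disjoint well-orders of type at most $\tau$ have a common extension of type at most $\tau$ on their union.
\end{proposition}
\begin{proof}
Embed each of them in $\tau$. Within each $\omega$-segment, list the $n$-th point of the $i$-th order according to the lexicographic order of $(i+n,i)$.
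\end{proof}

\begin{definition}
Let $R$ be a finite linear order. An \emph{operator over $R$} assigns a linear order $\Phi(X)$ to each linear order $X\supseteq R$, so that $X\subseteq Y$ implies $\Phi(X)\subseteq\Phi(Y)$, and each $x\in\Phi(X)$ belongs to $\Phi(F)$ for some finite $F$ with $R\subseteq F\subseteq X$. Such an $F$ is a \emph{support} of $x$. An operator $\Psi$ with $\Psi(X)\subseteq\Phi(X)$ for all $X$ is a \emph{suboperator} of $\Phi$.
\end{definition}

Unless stated otherwise, $R=\emptyset$. The \emph{dual} of $\Phi$ is $\Phi^\star(X)=\Phi(X^\star)^\star$. We call $\Phi$ an \emph{$(\alpha,\beta)$-operator} if both $\Phi$ and $\Phi^\star$ send copies of $\alpha$ to copies of $\beta$, and send well-orders of type at most $\alpha$ to well-orders of type at most $\beta$. The next fact is essentially \cite[Proposition~5.1]{BGV21}.

\begin{proposition}\label{prop:operator}
If $\alpha\preceq\beta$, then there is an $(\alpha,\beta)$-operator.
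\end{proposition}
\begin{proof}
Let $\Gamma$ be the embedding. For finite $F$, let $\Phi(F)$ consist of the $x$ for which $\Gamma(F)$ contains $x=x$. Suppose that finite orders $G_1,G_2\supseteq F$ enumerate $x<y$ and $y<x$, respectively, for some $x,y\in\Phi(F)$. Extend $F$ to a copy of $\alpha$ whose new names avoid $G_1\cup G_2$. A finite part $G_3\supseteq F$ of this copy enumerates one of the two sentences, say $x<y$. Then $G_2$ and $G_3$ lie in a common copy of $\alpha$, whose image contains both sentences. This is impossible.

So all copies of $\alpha$ and $\alpha^\star$ extending $F$ induce the same linear order on $\Phi(F)$. Taking unions, we obtain an operator which agrees with $\Gamma$ on these copies. Finally, double all names of the input before applying $\Phi$. The odd names are then available for extending any input of type at most $\alpha$ to a copy of $\alpha$, and likewise for the reverse orders.
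\end{proof}

An operator is \emph{effective} if it is given by an enumeration operator. A \emph{positive condition} on $X$ says that $X$ contains a member of a given c.e.\ family of finite linear orders. Effective operators are closed under duals, finite sums, and sums $\sum_{x\in\Phi(X)}\Psi_x(X)$ of uniformly effective families. They are also closed under keeping only those $x\in\Phi(X)$ for which $X$ satisfies a positive condition computed from $x$. All our embeddings are built in this way.

\subsection{Further background}\label{subsect:background}

The closest work after~\cite{BGV21} is that of Bazhenov and Vatev~\cite{BV20}. They proved that $\omega\cdot2\preceq\omega^2$, by letting the output above a point depend on the number of points on each side of it. Our constructions develop this idea. They also gave embeddings between finite powers of $\omega$, such as $\omega^n\preceq\omega^{2n}$.

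Theorem~5.1 of~\cite{BV20} asserts that $\omega\cdot k\not\preceq\omega^2$ for $k\geq3$. This assertion is false. Theorem~\ref{th:omega-k} gives an explicit embedding, and the remark after it locates the error. We do not use the negative results of~\cite{BGV21,BV20}. The question of Kalimullin which motivated both papers was answered in~\cite{BFRSV}.

Our decomposition theorem resembles Girard's analysis of dilators by connected components and most important indices~\cite{Gir81}. Enumeration operators need not be functors, since they may inspect names, so we give a direct proof. It combines the rearrangement of disjoint finite orders from \cite[Section~5]{BGV21} with the ultrafilter argument for Arrow's theorem~\cite{KS72}. Section~\ref{sect:omega-m} uses a diagonalization in the style of Galvin and Prikry~\cite{GP73}.

We do not obtain a description of $\preceq$ on all pairs of computable ordinals. The simplest instance that our results leave incomplete is the following.

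\begin{problem*}
Describe all $\beta\geq\omega^3$ such that $\omega^2+\omega\preceq\beta$.
\end{problem*}

\section{Blocks and fibres}\label{sect:blocks}

In this section we show that the operators which concern us are finite sums of sums indexed by intervals of the input.

If $X\supseteq R$, then $R$ cuts $X\setminus R$ into possibly empty \emph{gaps} $X^0<\dots<X^{|R|}$. An operator $\Phi$ over $R$ is \emph{tame} if $\Phi(X)$ has no infinite descending chain when all gaps have type at most $\omega$, and no infinite ascending chain when all gaps are reverses of such orders. Every $(\alpha,\beta)$-operator is tame over $\emptyset$. If $\alpha\geq\omega^2$, then it and all its suboperators are tame over every finite $R$.

\begin{theorem}\label{th:blocks}
Let $\Phi$ be a tame operator over $R$. There are suboperators $B_1,\dots,B_q$, where $q\geq0$, indices $u_1,\dots,u_q$, and a finite set $S\subseteq\N\setminus R$ with the following properties.
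\begin{enumerate}
\item The sets $B_1(X)<\dots<B_q(X)$ are convex in $\Phi(X)$. If $X$ avoids $S$, they contain almost all elements of $\Phi(X)$.
\item Each $x\in B_j(X)$ has a \emph{pivot} in $X^{u_j}$, which is the same in all extensions of $X$ and is a non-decreasing function of $x$. Thus
\[
B_j(X)=\sum_{b\in X^{u_j}}B_{j,b}(X),
\]
where the suboperator $B_{j,b}$ collects the elements with pivot $b$.
\item For each $j$ there are infinitely many finite orders $G\supseteq R$, pairwise disjoint outside $R$, such that $B_j(G)\neq\emptyset$.
\end{enumerate}
\end{theorem}

We call the $B_j$ \emph{blocks} and the $B_{j,b}$ \emph{fibres}. For the proof, define a \emph{probe} to be a sequence $(z_i,G_i)_{i\in\omega}$, where the $z_i\in\Phi(G_i)$ are distinct and the finite orders $G_i\supseteq R$ are pairwise disjoint outside $R$. For a set $A\subseteq\{0,\dots,|R|\}$, let $G_i+_AG_j$ be the order on $G_i\cup G_j$ in which $G_i^v<G_j^v$ for $v\in A$, and $G_j^v<G_i^v$ for $v\notin A$.

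\begin{claim}\label{claim:dictator}
Every probe has a subsequence for which there is an index $u$ such that, whenever $i<j$, we have $z_i<z_j$ in $\Phi(G_i+_AG_j)$ iff $u\in A$.
\end{claim}
\begin{proof}
By Ramsey's theorem, we may assume that the comparison depends only on $A$. Let $\mathcal D$ be the family of those $A$ for which $z_i<z_j$. The full set belongs to $\mathcal D$, since otherwise the order with gaps $\sum_{i\in\omega}G_i^v$ yields a descending chain. Similarly, the order with gaps $\sum_{i\in\omega^\star}G_i^v$ shows that $\emptyset\notin\mathcal D$.

Suppose that $A\cap A'\subseteq A''\subseteq A\cup A'$. Working in each gap separately, we find an order containing $G_0+_AG_1$, $G_1+_{A'}G_2$ and $G_0+_{A''}G_2$. By transitivity, $A,A'\in\mathcal D$ implies $A''\in\mathcal D$, and $A,A'\notin\mathcal D$ implies $A''\notin\mathcal D$. Hence $\mathcal D$ is closed under intersections and supersets, and its complement is closed under unions. So $\mathcal D$ is an ultrafilter on a finite set, and therefore principal.
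\end{proof}

\begin{claim}\label{claim:pivot}
After passing to a further subsequence, there are non-decreasing maps $\pi\colon\Phi(X)\to\{-\infty\}+X^u+\{+\infty\}$, compatible with extensions of $X$, such that:
\begin{itemize}
\item[(i)] $\pi(z_i)\in G_i^u$ in $\Phi(G_i)$;
\item[(ii)] if $F$ is finite, $x\in\Phi(F)$ and $\pi(x)\in F^u$, then $x$ lies between two of the $z_i$ in $\Phi(F')$ for some $F'\supseteq F$ which contains their supports $G_i$.
\end{itemize}
\end{claim}
\begin{proof}
Let $F\supseteq R$ be finite and $x\in\Phi(F)$. A \emph{placement} $c$ chooses a cut $c_v$ in each gap $F^v$, the two extreme cuts being allowed. For large $i$ we have $G_i\cap F=R$ and $z_i\neq x$, so we can insert each $G_i^v$ at $c_v$ and compare $x$ with $z_i$. There are countably many triples $(x,F,c)$. Pass to a subsequence on which each of these comparisons is eventually constant, and write $x\lhd c$ if eventually $x<z_i$.

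Suppose that $x\lhd c$ and $c_u\leq c'_u$. For large $i<j$, insert $G_i$ at $c$ and $G_j$ at $c'$, with $G_i^u<G_j^u$. Then $x<z_i<z_j$ by Claim~\ref{claim:dictator}, so $x\lhd c'$. Consequently there is a unique $\pi(x)\in F^u\cup\{\pm\infty\}$ such that $x\lhd c$ iff $c_u$ lies to the right of $\pi(x)$.

A placement in a finite extension of $F$ induces a placement in $F$ with the same comparisons. Hence $\pi(x)$ does not change under extensions, and $\pi$ is defined on every $\Phi(X)$. If $\pi(x)<\pi(y)$, a placement between these values gives $x<z_i<y$. So $\pi$ is non-decreasing. Claim~\ref{claim:dictator}, applied to the two extreme placements in $G_i$, gives (i). Placements on the two sides of $\pi(x)$ give (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:blocks}]
We choose probes $P_1,P_2,\dots$ as in the two claims. Let $\pi_n$ be the map associated with $P_n$, and let $B_n(X)$ be the convex set on which $\pi_n\neq\pm\infty$. Given $P_1,\dots,P_n$, choose $P_{n+1}$, if possible, so that all its members satisfy $z_i\notin\bigcup_{j\leq n}B_j(G_i)$. We may assume that each $\pi_j$, $j\leq n$, takes the same infinite value on all of them. By (ii), $\pi_j$ takes that value throughout $B_{n+1}$. Thus $B_{n+1}(X)$ lies on one side of $B_j(X)$, and the side does not depend on $X$.

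Suppose that the process never stops. By Ramsey's theorem, infinitely many of the $B_n$ form an increasing or a decreasing sequence. Choose one member from each of the corresponding probes, with supports pairwise disjoint outside $R$. In every gap, arrange these supports in type $\omega^\star$ in the increasing case, and in type $\omega$ in the decreasing case. By (i), the chosen members form a chain which contradicts tameness.

So the process stops at some $q$. Now successively choose distinct elements $z\in\Phi(G)\setminus\bigcup_jB_j(G)$, with finite supports $G$ pairwise disjoint outside $R$. This also stops, since otherwise we would obtain $P_{q+1}$. Let $S$ be the union of the sets $G\setminus R$. If $X$ avoids $S$, every element of $\Phi(X)$ outside the blocks is one of the chosen elements. After renumbering the blocks, we have (1) and (2), and (i) gives (3).
\end{proof}

\section{The case $\alpha=\omega\cdot k$}\label{sect:omega-k}

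Our aim in this section is to find all $\beta$ with $\omega\cdot k\preceq\beta$. We begin with a consequence of Theorem~\ref{th:blocks} that holds for every $\alpha$.

\begin{proposition}\label{prop:infinite-fibre}
Let $\alpha\preceq\beta$ be limit ordinals, and suppose that $\beta\neq\alpha\cdot q$ for all finite $q$. Then there is an $(\alpha,\beta)$-operator, with blocks satisfying (1) and (2) of Theorem~\ref{th:blocks}, such that every copy of $\alpha$ has an infinite fibre.
\end{proposition}
\begin{proof}
Decompose an $(\alpha,\beta)$-operator $\Phi$. Since $\beta$ is infinite, there is at least one block. By (3), there are pairwise disjoint finite orders $K_n$, $n\in\N$, which avoid $S$ and satisfy $B_j(K_n)\neq\emptyset$ for all $j$. Replace $\Phi(X)$ and $B_j(X)$ by their values at $\sum_{n\in X}K_n$, and replace each pivot in $K_n$ by $n$.

Replacing points by non-empty finite orders does not change the type of a limit ordinal or of its reverse. So we again have an $(\alpha,\beta)$-operator. Now all fibres $B_{j,a}(X)$ with $a\in X$ are non-empty, and the blocks always contain almost all of $\Phi(X)$. If some copy of $\alpha$ had only finite fibres, each block would have type $\alpha$. Then $\beta=\alpha\cdot q+n$ with $n$ finite, and $n=0$ because $\beta$ is a limit.
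\end{proof}

For the constructions, let $\delta[n]$ be the predecessor of $\delta$ if $\delta$ is a successor, and let $(\delta[n])_{n\in\N}$ be an increasing cofinal sequence in $\delta$ if $\delta$ is a limit. Below a given computable ordinal these choices can be made effectively from a notation. Define
\[
\Delta_0(X)=\{\langle\rangle\},\qquad \Delta_\delta(X)=\sum_{a\in X}\Delta_{\delta[a]}(X)\quad(\delta>0).
\]
Thus $\Delta_\delta(X)$ is the set of leaves of a well-founded tree of sequences from $X$, in the lexicographic order. These operators are uniformly effective and self-dual. If $X\cong\omega\cdot k$, induction shows that $\Delta_\delta(X)\cong\omega^\delta\cdot k$ for $\delta>0$, since the names in each $\omega$-segment are unbounded.

\begin{theorem}\label{th:omega-k}
Let $1\leq k<\omega$, and let $\beta$ be a limit ordinal. Then $\omega\cdot k\preceq\beta$ iff either $\beta=\omega\cdot t$ with $t$ finite and $k\mid t$, or $\beta$ is computable and $\beta\geq\omega^2$.
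\end{theorem}
\begin{proof}
Suppose that $\omega\cdot k\preceq\beta$ and that the first alternative fails. Take the operator from Proposition~\ref{prop:infinite-fibre} and infinitely many disjoint copies of $\omega\cdot k$. By Proposition~\ref{prop:merge}, they lie in a single copy of $\omega\cdot k$. This copy has infinitely many infinite fibres, so $\beta\geq\omega^2$.

Conversely, the operator $X+\dots+X$ handles the first alternative. For the second, fix computable ordinals $\delta_1,\dots,\delta_k\geq1$. Let $C_i(a,x)$ be the following positive condition:
\begin{quote}
there are $p_1<\dots<p_k$ in $X$, with $p_i=a$ and all $p_j\leq_\N a$, such that each of $[p_1,p_2),\dots,[p_{k-1},p_k),[p_k,\infty)$ has at least $x$ elements.
\end{quote}
For fixed $a$ there are only finitely many tuples $\bar p$. If one of them makes all $k$ intervals infinite, then $C_i(a,x)$ holds for all $x$. Otherwise it holds for only finitely many $x$. Put
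\[
\Psi(X)=\sum_{a\in X}\Bigl(1+\sum_{i=1}^k\{x\in\Delta_{\delta_i[a]}(X): C_i(a,x)\}\Bigr).
\]

Let $X=X_1+\dots+X_k$ with each $X_j\cong\omega$. All $k$ intervals are infinite iff $p_j\in X_j$ for every $j$. So $C_i(a,x)$ holds for all $x$ for almost all $a\in X_i$, and for no other $a$. The summands over $X_i$ are therefore below $\omega^{\delta_i}$, and almost all of them have rank $\delta_i[a]$. Hence
\[
\Psi(X)\cong\omega^{\delta_1}+\dots+\omega^{\delta_k}.
\]
If $X\cong\omega^\star\cdot k$, the $k$ intervals cannot all be infinite: the first $k-1$ would force $p_k$ into the last copy of $\omega^\star$. So every summand is finite, and $\Psi(X)\cong\omega^\star\cdot k$.

Now write a computable limit ordinal $\beta\geq\omega^2$ as a finite sum of infinite powers of $\omega$. By adding copies of $\omega$ on the left, which are absorbed, make the number of terms a multiple $kq$ of $k$. A sum $\Theta$ of $q$ operators as above sends $\omega\cdot k$ to $\beta$, and $\omega^\star\cdot k$ to $\omega^\star\cdot kq$. Then $\Theta^\star+\Theta$ sends $\omega\cdot k$ to $\omega\cdot kq+\beta=\beta$. It is self-dual, so it sends $\omega^\star\cdot k$ to $\beta^\star$.
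\end{proof}

\begin{remark*}
Take $k=3$ and $(\delta_1,\delta_2,\delta_3)=(1,1,2)$. Then $\Psi^\star+\Psi$ witnesses $\omega\cdot3\preceq\omega^2$, and it sends every copy of $\omega\cdot2$ to a copy of $\omega\cdot4$. Proposition~4.5 of~\cite{BV20} claims that such an embedding must send some copy of $\omega\cdot2$ to $\omega^2$. Its proof assumes that the finite parts which generate the points of an infinite output interval can be chosen disjoint in the first two copies of $\omega$. In our embedding those parts must share the parameters $p_1$ and $p_2$, which come from a fixed finite set.
\end{remark*}

\section{The general case}\label{sect:general}

In this section we extend the divisibility criterion to all limit ordinals. For $\gamma=\rk\alpha$, recall that
\[
e(\alpha)=\begin{cases}2\gamma-1,&\text{if }2\leq\gamma<\omega\text{ and }\alpha<\omega^\gamma+\omega^2,\\ \gamma+\gamma,&\text{otherwise.}\end{cases}
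\]

\begin{theorem}\label{th:divisibility}
Let $\alpha$ and $\beta$ be limit ordinals with $\beta<\omega^{e(\alpha)}$. Then
\[
\alpha\preceq\beta\iff\beta=\alpha\cdot q\text{ for some finite }q\geq1.
\]
Moreover, for every limit $\alpha$ there is a limit $\beta'$ of rank $e(\alpha)$ with $\alpha\preceq\beta'$.
\end{theorem}

We first show that infinite fibres can be enlarged. A \emph{frame} for a block $B$ consists of five disjoint objects $L,A,M,D,T$. Here $L,M,T$ are well-orders of type less than $\omega^2$, and $A,D$ are infinite sets of names. We require that, for each limit ordinal $\tau$, the set $D$ can be ordered in type $\tau$ so that the following holds: if
\[
Y\supseteq L+A+M+D+T,
\]
with $A$ ordered in any way, then every fibre $B_h(Y)$ with $h\in A$ contains a copy of $\tau$.

\begin{proposition}\label{prop:frames}
Let $\alpha\geq\omega^2$, and let $\Phi$ be the operator from Proposition~\ref{prop:infinite-fibre}. Then some block of $\Phi$ or of $\Phi^\star$ has infinitely many pairwise disjoint frames.
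\end{proposition}
\begin{proof}
We claim that outside any finite set of names there is a finite order $R$ with the following property. For some $j$, some gap of $R$, and infinitely many names $h$, the operator $B_{j,h}$ has a block over $R_h$. Here $R_h$ is obtained by inserting $h$ in that gap, and we apply Theorem~\ref{th:blocks} over $R_h$.

If not, build a copy of $\alpha$ outside the given finite set, filling one position at a time. Given the current finite order $R$, fill the next position by an unused and unforbidden name $h$ for which no $B_{j,h}$ has a block over $R_h$. Then forbid the finite sets $S$ which Theorem~\ref{th:blocks} provides for these operators. All fibres of the resulting copy are finite, a contradiction.

So there are infinitely many disjoint such orders $R$. By the pigeonhole principle, we may assume that $j$ is the same for all of them, and that for each $R$ the block over $R_h$ has its pivots in a gap $u$ whose index does not depend on $h$. We may also assume that this gap is always on the same side of $h$. Passing to $\Phi^\star$ if necessary, assume that it is on the right.

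By Theorem~\ref{th:blocks}(3), for each $h$ the block is non-empty on infinitely many finite orders $G\supseteq R_h$ which are pairwise disjoint outside $R_h$. Each choice of $R$, $h$ or $G\setminus R_h$ can avoid any finite set. By dovetailing, choose infinitely many $R$, infinitely many $h$ for each $R$, and infinitely many $G$ for each $h$, so that all the sets $R$, $\{h\}$ and $G\setminus R_h$ are pairwise disjoint.

Each chosen $R$ gives a frame for $B_j$. Let $A$ be the set of its names $h$, and let $D$ be the union of the corresponding sets $G^u$. For each $v\neq u$, concatenate the corresponding sets $G^v$ in a sequence of type at most $\omega$. Put these sequences and the points of $R$ in their natural order. Let $L$ be the part to the left of $h$, let $M$ be the part between $h$ and the gap $u$, and let $T$ be the part to the right of that gap.

Given $\tau$, arrange the non-empty finite orders $G^u$ belonging to each $h$ in type $\tau$. Merge these arrangements by Proposition~\ref{prop:merge} to order $D$. Any $Y$ as in the definition contains every $G$. So $B_{j,h}(Y)$ contains an element with pivot in $G^u$ for each $G$ belonging to $h$, and these elements form a copy of $\tau$.
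\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:divisibility}]
The operator $X+\dots+X$ shows that $\alpha\preceq\alpha\cdot q$. Suppose that $\alpha\preceq\beta$ and that $\beta$ is not of this form. We show that $\beta\geq\omega^{e(\alpha)}$. By Theorem~\ref{th:omega-k}, we may assume that $\gamma=\rk\alpha\geq2$. Take disjoint frames $(L_n,A_n,M_n,D_n,T_n)$, $n\in\omega$, for a block $B$. If $Y\leq\alpha$, then $B(Y)\leq\beta$. We use three choices of $Y$.

\emph{Case 1: $\gamma=\mu+1$.} Order every $A_n$ and $D_n$ in type $\omega^\mu$, and put
\[
Y=\sum_n(L_n+A_n+M_n+D_n+T_n).
\]
Then $Y\cong\omega^\gamma$ and $B(Y)\geq\omega^\mu\cdot\omega^\mu\cdot\omega=\omega^{\mu+\gamma}$. The exponent $\mu+\gamma$ equals $2\gamma-1$ if $\gamma$ is finite. If $\gamma$ is infinite, it equals $\mu+1+\gamma=\gamma+\gamma$.

\emph{Case 2: $\gamma$ is a limit.} Fix $\mu<\gamma$. Order $A=\bigcup_nA_n$ in type $\omega\cdot\omega^\mu$, so that each $\omega$-segment meets every $A_n$. Order $D_n$ in type $\omega^{\gamma[n]+1}$, and put
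\[
Y=\sum_nL_n+A+\sum_nM_n+\sum_n(D_n+T_n).
\]
Then $Y\cong\omega^\gamma$. Each $\omega$-segment of $A$ contributes at least $\omega^\gamma$ to $B(Y)$, so $\beta\geq\omega^{\gamma+\mu}$. Since $\mu$ was arbitrary, $\beta\geq\omega^{\gamma+\gamma}$.

\emph{Case 3: $\gamma$ is finite and $\alpha\geq\omega^\gamma+\omega^2$.} Here we improve on Case~1. Order each $A_n$ in type $\omega^{\gamma-1}$ and each $D_i$ in type $\omega^\gamma$. Write $D_i=\sum_nD_{i,n}$ with $D_{i,n}\cong\omega^{\gamma-1}$, and put
\[
Y=\sum_n(L_n+A_n+M_n+D_{0,n}+D_{1,n-1}+\dots+D_{n,0})+\sum_nT_n.
\]
Then $Y\leq\omega^\gamma+\omega^2$ and $B(Y)\geq\omega^\gamma\cdot\omega^\gamma$.

It remains to prove optimality. The lexicographic square shows that $\alpha\preceq\alpha^2$, and $\alpha^2$ has rank $\gamma+\gamma$. This leaves $\alpha=\omega^m+\omega\cdot l$, with $m\geq2$ and $l\geq0$ finite. For $a\in X$, let $I_a\subseteq X$ consist of $a$ and of all $b$ with the following property: on each side of $b$ there are $l+1$ disjoint closed intervals, with endpoints $\leq_\N a$, each having at least $b$ elements. The operator $\sum_{a\in X}I_a$ is effective and self-dual.

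Let $X\cong\alpha$ and fix $a$. For almost all $b\in I_a$ the intervals must be infinite. Since the final $\omega\cdot l$ cannot contain $l+1$ disjoint infinite intervals, such $b$ lie below one of the finitely many points $p\leq_\N a$ of the initial $\omega^m$. Thus $\rk I_a\leq m-1$. Equality holds for almost all $a$, because $\omega^m$ contains an interval of type $\omega^{m-1}$ with $l+1$ disjoint infinite closed intervals on each side. By (F1), the output has type $\omega^{2m-1}+\omega^m\cdot l$.
\end{proof}

\begin{corollary}
For every countable $\gamma\geq1$ and finite $k,t\geq1$, we have $\omega^\gamma\cdot k\preceq\omega^\gamma\cdot t$ iff $k$ divides $t$.
\end{corollary}

\section{Embeddings into powers of $\omega$}\label{sect:powers}

In this section we construct the embeddings promised in (c) and (d).

\begin{definition}
Let $2\leq m<\omega$. Write an ordinal as $\lambda+n$, where $\lambda$ is zero or a limit and $n$ is its finite part. It belongs to $E_m$ if, for some $\ell\in\N$,
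\[
\ell(m-1)<n\leq\ell m,\qquad\text{or}\qquad\lambda>0\text{ and }n=\ell(m-1).
\]
\end{definition}

\begin{proposition}\label{prop:sums}
If $\beta$ is a limit ordinal and $\alpha\preceq\omega^\delta$ for every exponent $\delta$ of $\beta$, then $\alpha\preceq\beta$.
\end{proposition}
\begin{proof}
Write $\beta=\omega^\delta\cdot q+\beta'$ with $\beta'<\omega^\delta$, and use induction on the number of exponents. Let $\Gamma$ be the sum of $q$ copies of an embedding for $\omega^\delta$. Let $\Gamma'$ be an embedding for $\beta'$, or the empty operator if $\beta'=0$. Then $\Gamma'+\Gamma+\Gamma'$ is an embedding for $\beta$.
\end{proof}

We need to make the size of a fibre depend on the ranks of intervals. In what follows, $X$ is a well-order or a reversed well-order, and $\forall^\infty$ means ``for almost all''. A \emph{$d$-fold test} $C$ is an effective family of positive conditions $C(c_1,\dots,c_d)$. It \emph{succeeds} in $X$ if $\forall^\infty c_1\cdots\forall^\infty c_d\,C(\bar c)$, and it \emph{fails} if $\forall^\infty c_1\cdots\forall^\infty c_d\,\neg C(\bar c)$. It \emph{expresses} a property if it succeeds whenever the property is true and fails whenever it is false.

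Dummy variables may be added to a test. Properties expressed by $d$-fold tests are closed under finite conjunctions and disjunctions. If $P_0,P_1,\dots$ are uniformly expressed by $d$-fold tests and their truth values stabilize, the eventual value is expressed by a $(d+1)$-fold test. In particular, existential quantification over tuples from $X$ costs one variable, which bounds the names of the witnesses.

An interval has rank at least $0$ iff it is non-empty. It has rank at least $j+1$ iff, for every $n$, it contains $n$ disjoint closed intervals of rank at least $j$. By induction, having rank at least $j$ is expressed by a $2j$-fold test, uniformly in the endpoints, which may be $\pm\infty$.

For a $d$-fold test $C$ with $d\geq1$, let $\Delta_\delta^C(X)$ consist of the sequences in $\Delta_\delta(X)$ all of whose subsequences of length $d$ satisfy $C$. Subsequences need not be consecutive. This operator is effective, uniformly in $C$.

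\begin{proposition}\label{prop:test}
Let $X$ have finite rank $m\geq1$.
\begin{enumerate}
\item If $C$ succeeds in $X$, then $\rk\Delta^C_\delta(X)\geq\delta$. For finite $\delta$, the rank is exactly $m\delta$.
\item If $C$ fails in $X$, then $\rk\Delta^C_\delta(X)\leq md$, whatever $\delta$ is.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Call a tuple $(c_1,\dots,c_i)$, $i\leq d$, \emph{good} if $\forall^\infty c_{i+1}\cdots\forall^\infty c_d\,C(\bar c)$. The empty tuple is good. If all subsequences of $\sigma$ of length at most $d$ are good, the same is true of $\sigma^\frown a$ for almost all $a$. So $\Delta^C_\delta(X)$ contains the leaves that remain after finitely many children are discarded at each node of the tree. Both estimates follow by induction on $\delta$.

(2) Define \emph{bad} tuples in the same way, using $\neg C$. Suppose that a node $\sigma$ has a bad subsequence of length $i$. If $i=d$, no extension of $\sigma$ lies in $\Delta^C_\delta(X)$. We show by induction on the well-founded tree that, if $i<d$, the extensions of $\sigma$ in $\Delta^C_\delta(X)$ have rank at most $m(d-i)$. This is clear for a leaf. Otherwise almost all children of $\sigma$ have a bad subsequence of length $i+1$. By (F1), together they contribute rank at most $m(d-i-1)+m$. Each of the finitely many other children still has a bad subsequence of length $i$, and contributes rank at most $m(d-i)$. This completes the induction. Now take $\sigma=\langle\rangle$ and $i=0$.
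\end{proof}

\begin{proposition}\label{prop:positive}
If $\delta\in E_m$ is computable, then $\omega^m\preceq\omega^\delta$.
\end{proposition}
\begin{proof}
We compute the outputs for $X\cong\omega^m$. The computations for the reverse order are symmetric.

\emph{Finite exponents.} This case is in the spirit of \cite[Section~6]{BV20}. A finite $n\in E_m$ can be written as $m+i(m-1)+jm$ with $i,j\geq0$. For $a\in X$, let $I_a$ be the convex hull of $\{p\in X:p\leq_\N a\}$. It has rank at most $m-1$, with equality for almost all $a$. Using lexicographic products, put
\[
\Gamma_n(X)=\sum_{a\in X}(I_a)^i\times X^j.
\]
By (F1), $\Gamma_n(X)\cong\omega^n$.

\emph{Limit exponents.} Let $\lambda$ be a computable limit ordinal. By induction and (F1),
\begin{equation}\label{eq:delta}
\epsilon\leq\rk\Delta_\epsilon(X)<\epsilon+\omega\quad\text{for all }\epsilon<\lambda.
\end{equation}
Let $C_{a,n}$ express that there are $n$ disjoint closed intervals of rank at least $m-1$ on each side of $a$. These are $d$-fold tests with $d=2m-1$, independently of $a$ and $n$. Put
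\[
\Gamma_\lambda(X)=\sum_{a\in X}\ \sum_{n\leq_\N a}\Delta^{C_{a,n}}_{\lambda[n]}(X).
\]
If $a$ lies in the initial segment of type $\omega^{m-1}\cdot r$, then $C_{a,n}$ fails for all $n\geq r$. By Proposition~\ref{prop:test}(2) and \eqref{eq:delta}, the ranks of the summands over this segment have a common bound below $\lambda$. So each such segment contributes less than $\omega^\lambda$, and $\Gamma_\lambda(X)\leq\omega^\lambda$. On the other hand, for each $n$ the test $C_{a,n}$ succeeds for some $a\geq_\N n$. Proposition~\ref{prop:test}(1) gives $\Gamma_\lambda(X)\cong\omega^\lambda$.

\emph{The remaining exponents.} For finite $n\in E_m$, we have
\[
\sum_{x\in\Gamma_n(X)}\Gamma_\lambda(X)\cong\omega^{\lambda+n},\qquad
\sum_{x\in\Gamma_n(X)}\Delta_{\lambda[x]}(X)\cong\omega^{\lambda+n-1}.
\]
The second formula follows from \eqref{eq:delta} and (F2), since the codes $x$ are unbounded on each $\omega$-segment. Every infinite successor in $E_m$ has one of these two forms.
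\end{proof}

\begin{theorem}\label{th:eventual}
For every limit ordinal $\alpha<\omega^\omega$ there is $N<\omega$ such that $\alpha\preceq\beta$ whenever $\beta$ is a computable limit ordinal and each exponent of $\beta$ has finite part $0$ or at least $N$.
\end{theorem}
\begin{proof}
Let $\alpha=\omega^{m_1}+\dots+\omega^{m_k}$ with $m=m_1\geq\dots\geq m_k\geq1$, and let $r$ be the number of $m_i$ equal to $m$. Let $\psi$ say that finitely many points cut $X$ into $k$ open intervals of rank at least $m-1$, followed by $r$ open intervals of rank at least $m$. This is true in $\alpha$. It is false in $\alpha^\star$, because $\alpha<\omega^m\cdot r+\omega^{m-1}\cdot k$.

Let $P(a)$ say that $\psi$ holds and, if $k>1$, that $(-\infty,a)$ can be cut into open intervals of ranks at least $m_1,\dots,m_{k-1}$, in this order. The disjunction of $P(a)$ and its mirror image defines the last summand of $\alpha$, and the first summand of $\alpha^\star$. It is expressed by a $d$-fold test $C_a$, with $d$ independent of $a$.

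Consider $\sum_{a\in X}\Delta^{C_a}_{d+2}(X)$ for $X\cong\alpha$. By Proposition~\ref{prop:test} and (F1), the last summand of $X$ contributes $\omega^M$, where $M=m(d+2)+m_k$. The preceding summands contribute rank at most $md+m$ and are absorbed. The reverse case is symmetric, so $\alpha\preceq\omega^M$. The class $E_M$ contains all limit ordinals and all ordinals with finite part greater than $(M-1)^2$. Now apply Propositions~\ref{prop:positive} and~\ref{prop:sums} and transitivity.
\end{proof}

\section{The case $\alpha=\omega^m$}\label{sect:omega-m}

In this section we show that Proposition~\ref{prop:positive} lists all possible exponents.

\begin{theorem}\label{th:omega-m}
Let $2\leq m<\omega$, and let $\beta$ be a limit ordinal. Then $\omega^m\preceq\beta$ iff $\beta$ is computable and all its exponents belong to $E_m$.
\end{theorem}

Sufficiency follows from Propositions~\ref{prop:sums} and~\ref{prop:positive}. For necessity, fix an $(\omega^m,\beta)$-operator $\Phi$. We apply Theorem~\ref{th:blocks} repeatedly. Each level of the resulting decomposition adds at most $m$ to the rank on a sparsely named input. On a suitably enlarged input, it adds at least $m-1$.

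Fix a listing $\xi_0,\xi_1,\dots$ of the ordinals below $\omega^m$, without repetitions, in which $\xi$ always precedes $\xi+1$. Regard an increasing sequence of names $h_0<_\N h_1<_\N\cdots$ as a linear order by putting $h_i$ at \emph{position} $\xi_i$. Finite sequences are called \emph{stems}, and infinite ones are \emph{standard copies} of $\omega^m$. For sequences, ``extends'' means ``has as an initial part''. Let $\tau_u(s)$ be the type of the $u$-th gap of a stem $s$ in any standard copy extending $s$. By the choice of the listing, it is zero or a limit ordinal. The last gap has type $\omega^m$, and the others, which we call \emph{bounded}, have smaller types.

We define a countable family of \emph{nodes}, each consisting of an operator and a stem.
\begin{itemize}
\item Each block of $\Phi$, together with the empty stem, is a \emph{block node}.
\item Let $(B,s)$ be a block node. If a stem $t$ properly extends $s$, and its last name $b$ lies in the gap containing the pivots of $B$, then $(B_b,t)$ is a node, called a \emph{child} of $(B,s)$.
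\item For each child $(B_b,t)$, fix a decomposition of $B_b$ over $t$. Its blocks, with the stem $t$, are block nodes.
\end{itemize}

A node $(\Psi,s)$ is \emph{$\rho$-small on} a set $H$ if $\Psi(X)<\omega^\rho$ for every standard copy $X$ extending $s$ whose new names lie in $H$. This is automatic for $\rho>\beta$, so only countably many pairs of a node and an ordinal matter. Treat these pairs in turn, passing to an infinite subset on which the node is $\rho$-small whenever there is one. Let $H$ be an infinite set almost contained in all the sets obtained. For each node and each $\rho$, one of the following now holds.
\begin{itemize}
\item The node is $\rho$-small on a cofinite subset of $H$. We call it \emph{$\rho$-small}.
\item The node is $\rho$-small on no infinite subset of $H$. We call it \emph{$\rho$-large}.
\end{itemize}
By Theorem~\ref{th:blocks}(1), if $\rho\geq1$, then a $\rho$-large child has a $\rho$-large block.

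\begin{proposition}\label{prop:children}
Let $(B,s)$ be a block node, and let $H'\subseteq H$ be infinite. In the following statements, all names added to $s$ are taken from $H'$.
\begin{enumerate}
\item Let $(\rho,\rho')$ be $(1,0)$ or $(\mu+m+1,\mu+1)$ for some ordinal $\mu$. If $(B,s)$ is $\rho$-large, there is a stem $t$ extending $s$ such that $(B_h,t^\frown h)$ is a $\rho'$-large child for infinitely many $h$.
\item Let $\lambda$ be a limit ordinal. If $(B,s)$ is $(\lambda+1)$-large, there are a stem $t$ extending $s$ and an ordinal $\zeta<\omega^m$ with the following property. For all $\rho<\lambda$ and $n\in\N$, there is a $\rho$-large child whose stem is obtained from $t$ by appending one or more names greater than $n$, the last of them at a position below $\zeta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $f$ be any function from stems to $\N$. We can choose an infinite $H''\subseteq H'$ so sparse that, in every standard copy extending $s$ with new names in $H''$, all names following an initial stem $t$ which extends $s$ exceed $f(t)$. Indeed, each new member of $H''$ has to exceed only finitely many values of $f$.

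Suppose that (1) fails. Choose $f(t)$ so that all children $(B_h,t^\frown h)$ with $h\in H'$ and $h>f(t)$ are $\rho'$-small. If $t$ is itself the stem of a $\rho'$-small child, require also that this child be $\rho'$-small on the members of $H$ above $f(t)$. For every standard copy $X$ as above, all fibres of $B(X)$ are then below $\omega^{\rho'}$. So $B(X)$ is empty in the first case, and at most $\omega^{\mu+m}$ in the second, by (F1). Thus $(B,s)$ is $\rho$-small on $H''$, a contradiction.

Suppose that (2) fails. For each $t$, put $\zeta_t=\max\{\xi_0,\dots,\xi_{|t|}\}+1$. There are $\rho_t<\lambda$ and $f(t)$ such that all children obtained by appending names greater than $f(t)$ to $t$, and ending at a position below $\zeta_t$, are $\rho_t$-small. As before, increase $f$ on the stems of these children so that their smallness applies to all later names. Each stem is subject to finitely many such requirements.

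Let $X$ be a standard copy as above, and let $t$ be an initial stem of $X$ extending $s$. The fibres at positions below $\zeta_t$ whose pivots are outside $t$ are less than $\omega^{\rho_t}$. Every fibre is covered by some $t$, and the $\zeta_t$ are cofinal in $\omega^m$. Hence the ranks of the fibres over any bounded set have a common bound below $\lambda$. By (F1), bounded sets contribute less than $\omega^\lambda$, so $B(X)\leq\omega^\lambda$. This is again a contradiction.
\end{proof}

We now enlarge inputs while keeping control of their bounded gaps. For $c\in\N$, a \emph{$c$-completion} of a stem $s$ is a well-order $Y\supseteq s$ of type at most $\omega^m$ whose bounded gaps satisfy
\[
Y^u\leq\omega^{m-1}\cdot c_u+\tau_u(s)
\]
for some natural numbers $c_u$ with sum at most $c$. Standard copies extending $s$ are $0$-completions of $s$. For $\tau<\omega^m$ we have $\tau+\omega^{m-1}\cdot c\leq\omega^{m-1}\cdot c+\tau$. It follows that if $t$ extends $s$, then a $c$-completion of $t$ is a $c$-completion of $s$. It also follows that in such a completion, the member of $t$ at position $\xi$ has predecessors of type at most $\omega^{m-1}\cdot c+\xi$.

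\begin{proposition}\label{prop:completions}
Let $Y_i$, $i\in\omega$, be $c$-completions of $t$, pairwise disjoint outside $t$. Let $b_i\in Y_i\setminus t$, and suppose that the types of their sets of predecessors have a common bound below $\omega^m$. Then infinitely many $Y_i$ lie in a common $(c+3)$-completion of $t$, in which the corresponding $b_i$ form an interval of type $\omega^{m-1}$.
\end{proposition}
\begin{proof}
We may assume that the numbers $c_u$ and the gap $w$ containing $b_i$ do not depend on $i$. For $u\neq w$, merge the gaps $Y_i^u$ by Proposition~\ref{prop:merge}, keeping their common bound. Write $Y_i^w=L_i+\{b_i\}+T_i$. In the gap $w$, put a merger of the $L_i$, then the $b_i$ in type $\omega^{m-1}$, and then a merger of the $T_i$.

If $w$ is the last gap, the first merger can be taken below $\omega^m$ and the second at most $\omega^m$, as required. If $w$ is bounded, we may assume that for fixed $n,n'$ and all $i$,
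\[
\omega^{m-1}\cdot n\leq L_i<\omega^{m-1}\cdot(n+1),\qquad
\omega^{m-1}\cdot n'\leq T_i<\omega^{m-1}\cdot(n'+1).
\]
The new gap then has type at most $\omega^{m-1}\cdot(n+n'+3)$. Since $\omega^{m-1}\cdot(n+n')\leq Y_i^w$, this is at most $\omega^{m-1}\cdot(c_w+3)+\tau_w(t)$.
\end{proof}

Let $\lambda$ be zero or a limit ordinal. For $\ell\in\N$, put
\[
\mu_\ell=\lambda+\ell m,\qquad
\nu_\ell=\begin{cases}(\ell+1)(m-1),&\text{if }\lambda=0,\\ \lambda+(\ell+1)(m-1)-1,&\text{if }\lambda>0.\end{cases}
\]

\begin{proposition}\label{prop:growth}
Let $(B,s)$ be a $(\mu_\ell+1)$-large block node, and let $H'\subseteq H$ be infinite. Then $s$ has a $3(\ell+1)$-completion $Y$, with new names in $H'$, such that the fibres of $B(Y)$ over some initial segment of $Y$ of type less than $\omega^m$ have total type at least $\omega^{\nu_\ell}$.
\end{proposition}
\begin{proof}
We use induction on $\ell$. Proposition~\ref{prop:children} gives a stem $t$ and children $(B_{b_i},t_i)$, $i\in\omega$, whose stems are pairwise disjoint outside $t$ and whose pivots $b_i$ have bounded positions. These children can be chosen as follows.
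\begin{itemize}
\item If $\ell=0$ and $\lambda=0$, they are $0$-large.
\item If $\ell=0$ and $\lambda>0$, the $i$-th one is $\lambda[i]$-large.
\item If $\ell>0$, they are $(\mu_{\ell-1}+1)$-large.
\end{itemize}
We may leave infinitely many names of $H'$ unused and split them into disjoint infinite sets $H_i$.

If $\ell=0$, largeness gives standard copies $Y_i$ extending $t_i$, with new names in $H_i$, such that $B_{b_i}(Y_i)$ is at least $1$ or at least $\omega^{\lambda[i]}$, respectively. If $\ell>0$, each child has a $(\mu_{\ell-1}+1)$-large block. The inductive hypothesis then gives $3\ell$-completions $Y_i$ of $t_i$, with new names in $H_i$, such that $B_{b_i}(Y_i)\geq\omega^{\nu_{\ell-1}}$.

In every case the $Y_i$ are $3\ell$-completions of $t$ satisfying the hypotheses of Proposition~\ref{prop:completions}. We obtain a $3(\ell+1)$-completion $Y$ of $t$, and hence of $s$, in which infinitely many $b_i$ form an interval of type $\omega^{m-1}$. This interval lies in an initial segment of type less than $\omega^m$. By (F1) and (F2), its fibres have total type at least
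\[
\omega^{m-1},\qquad\omega^{\lambda+m-2},\qquad\text{or}\qquad\omega^{\nu_{\ell-1}+m-1},
\]
respectively. In each case this is $\omega^{\nu_\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:omega-m}]
Suppose that an exponent $\delta=\lambda+n$ of $\beta$ is not in $E_m$. Then $n>0$. Taking the largest $\ell$ with $\ell m<n$, we see from the definition of $E_m$ that
\[
\mu_\ell<\delta\leq\nu_\ell.
\]
Split the Cantor normal form of $\beta$ as $\beta_1+\beta_2$, where $\beta_2$ has rank $\delta$. Split $H$ into disjoint infinite sets $H_*,H_0,H_1,\dots$.

Take a standard copy $X$ with sufficiently large names from $H_*$. Then the blocks contain almost all of $\Phi(X)$, and each $(\mu_\ell+1)$-small block of $\Phi$ has type less than $\omega^\delta$ on $X$. Therefore some $(\mu_\ell+1)$-large block $B$ contains an element $x$ whose position in $\Phi(X)$ is at least $\beta_1$.

Apply Proposition~\ref{prop:growth} to $B$ and each $H_i$. We obtain disjoint well-orders $Y_i=\sum_jY_{i,j}$, where all pieces $Y_{i,j}$ have type less than $\omega^m$, and the fibres over $Y_{i,0}$ have total type at least $\omega^{\nu_\ell}$. Similarly, write $X=\sum_jX_j$ with pieces of type less than $\omega^m$ and with the pivot of $x$ in $X_0$. The order
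\[
Y=\sum_j(X_j+Y_{0,j}+Y_{1,j-1}+\dots+Y_{j,0})
\]
is a copy of $\omega^m$ containing $X$ and every $Y_i$. In it, $X_0<Y_{0,0}<Y_{1,0}<\cdots$. Hence the part of $\Phi(Y)$ above $x$ has type at least $\omega^{\nu_\ell+1}\geq\omega^{\delta+1}$.

On the other hand, $\Phi(X)\subseteq\Phi(Y)\cong\beta$, so the position of $x$ in $\Phi(Y)$ is still at least $\beta_1$. The part above $x$ therefore has type at most $\beta_2<\omega^{\delta+1}$. This contradiction proves the theorem.
\end{proof}

\end{document}
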